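\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\omax}{\otimes_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Completeness with a fixed Elliott invariant]{Completeness of the isomorphism problem for simple $\ZZ$-stable C*-algebras with a fixed Elliott invariant}
\author{Claude}
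\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any unital, simple, separable, $\ZZ$-stable C*-algebra. We show that every orbit equivalence relation is Borel reducible to the isomorphism of simple $\ZZ$-stable C*-algebras with the Elliott invariant and the $KK$-class of $A$. If $A$ is exact, exact algebras suffice. In particular, the isomorphism of simple, exact, $\OO_2$-stable C*-algebras is a complete orbit equivalence relation. For nuclear $A$ we obtain a dichotomy. Among the algebras that contain $A$ with the same invariants and approximately factor through matrices over a given algebra $E$, there is one isomorphism class if $E$ is nuclear, and isomorphism is complete otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The hardest problems in a family of classification problems are those into which all the others can be translated. For separable objects the translations are Borel maps. A \textit{Borel reduction} between two equivalence relations on standard Borel spaces is a Borel map under which two points have equivalent images exactly when they are equivalent. An \textit{orbit equivalence relation} is one induced by a Borel action of a Polish group. Separable C*-algebras form a standard Borel space \cite{ftt}, and their isomorphism is Borel reducible to an orbit equivalence relation \cite{efprtt}. We say that isomorphism is \textit{complete} on a class of separable C*-algebras if every orbit equivalence relation has a Borel reduction to isomorphism with values in that class.

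Sabok \cite{sabok} proved that isomorphism is complete on the class of separable C*-algebras, and already on the simple AI algebras. Building on this, Zielinski \cite{zielinski} proved the same for commutative C*-algebras. The spectra in his theorem were later restricted to continua \cite{chang.gao}, to locally connected continua \cite{ciesla} and to absolute retracts \cite{kv}. Sabok's reduction stores its information in the simplex of traces, and the later ones store it in the lattice of ideals. So these reductions say nothing about purely infinite simple algebras, or about simple algebras with a fixed Elliott invariant.

In this paper we show that the full complexity remains when there are no ideals, the $K$-theory and the traces are prescribed, and the algebras absorb the Jiang--Su algebra $\ZZ$. Given a unital, simple, separable, $\ZZ$-stable C*-algebra $A$, let $\CC(A)$ be the class of unital, simple, separable, $\ZZ$-stable C*-algebras $B$ for which some unital embedding $A\to B$ is a $KK$-equivalence and induces an isomorphism of Elliott invariants.

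\begin{theorem}\label{main0}
For every unital, simple, separable, $\ZZ$-stable C*-algebra $A$, isomorphism is complete on $\CC(A)$. If $A$ is exact, it is complete on the exact members of $\CC(A)$. If $A$ is nuclear, it is complete on the members of $\CC(A)$ that embed unitally into $A$.
\end{theorem}

The algebras used in the proof have $A$ as a tensor factor. The following special cases are worth stating.

\begin{corollary}\label{cor}
Isomorphism is complete on each of the following classes:
\begin{itemize}
\item[(i)] the unital, simple, separable, exact, $\OO_2$-stable C*-algebras, all of which are purely infinite and $KK$-equivalent to $0$;
\item[(ii)] the unital, simple, $\ZZ$-stable subalgebras of $\ZZ$ that satisfy the universal coefficient theorem and have the Elliott invariant of $\ZZ$;
\item[(iii)] the class in \textup{(ii)} with the CAR algebra in place of $\ZZ$.
\end{itemize}
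\end{corollary}

Exactness cannot be replaced with nuclearity here. Schafhauser \cite[Theorem A]{schafhauser} showed that two unital, simple, separable, nuclear, $\ZZ$-stable C*-algebras are isomorphic if some unital embedding of one into the other is invertible in $KK$-theory and on traces. In the absence of traces this follows from the Kirchberg--Phillips theorem. Thus Theorem \ref{main0} strengthens Sabok's theorem on separable C*-algebras in a direction where nuclear algebras are of no use.

However, an arbitrarily mild failure of nuclearity is enough. Given a unital C*-algebra $E$, call a C*-algebra $B$ \textit{$E$-nuclear} if $\id_B$ is a point-norm limit of compositions of completely positive contractions $B\to M_k(E)\to B$, with varying $k$. For nuclear $E$ this is just nuclearity.

\begin{theorem}\label{dichotomy}
Let $A$ be a unital, simple, separable, nuclear, $\ZZ$-stable C*-algebra and let $E$ be a unital separable C*-algebra. If $E$ is nuclear, then all $E$-nuclear members of $\CC(A)$ are isomorphic to $A$. Otherwise, isomorphism is complete on the $E$-nuclear members of $\CC(A)$.
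\end{theorem}

The first alternative is Schafhauser's theorem. The second one and Theorem \ref{main0} come from the following coding result, in which $Q$ is the Hilbert cube.

\begin{theorem}\label{main}
Let $A$ and $E$ be unital separable C*-algebras, with $A$ simple and $E$ nonnuclear. Suppose that $A$ is nuclear or $E$ is exact. To every continuum $X\subseteq Q$ one can assign an $E$-nuclear algebra $\ZZ_X\in\CC(\ZZ)$ so that
\begin{itemize}
\item[(a)] the map $X\mapsto A\otimes\ZZ_X$ is Borel and has values in $\CC(A\otimes\ZZ)$,
\item[(b)] if $X$ and $Y$ are homeomorphic, then $\ZZ_X\cong\ZZ_Y$,
\item[(c)] if $X$ and $Y$ are absolute retracts and $A\otimes\ZZ_X$ is stably isomorphic to $A\otimes\ZZ_Y$, then $X$ and $Y$ are homeomorphic.
\end{itemize}
\end{theorem}

Nonnuclear simple algebras with the invariants of nuclear ones are well known. Dadarlat \cite{dadarlat} built them from residually finite-dimensional algebras, using inductive limits of the kind studied by Goodearl \cite{goodearl}. Fu and Lin \cite{fu.lin} obtained exact and nonexact examples with the Elliott invariant of $\ZZ$. Our inductive limits are a variant of these constructions. Large families of nonisomorphic exact algebras appear in the work of Phillips and Viola \cite{pv}. The recent preprint \cite[Corollary B]{opp1} gives continuum many stably nonisomorphic exact purely infinite simple algebras with trivial $K$-theory, none of which is $KK$-equivalent to $0$.

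A reduction needs two further things. The first is an isomorphism theorem. To make the limit simple one has to choose point evaluations, and homeomorphisms do not respect this choice. We use multiplicities for which any two choices can be matched asymptotically.

The second is a way of reading $X$ off a simple algebra $B$. We use the primitive ideal space of the kernel of $B\omax D\to B\otimes_{\min}D$, for a fixed algebra $D$. This kernel ignores the summands of the connecting maps that factor through nuclear algebras. A functor with this property also appears in the recent work on opposite algebras \cite{opp1,opp2}. In our case the primitive ideal space contains the coded compactum multiplied by a space over which we have no control, and we prove a cancellation theorem that removes this factor.

\bigskip

Section \ref{sec:tensor} collects facts on tensor products and $E$-nuclearity. The cancellation theorem is in Section \ref{sec:cancel}. Section \ref{sec:limits} introduces the inductive limits, and Section \ref{sec:compact} attaches one of them to each compact metric space. Section \ref{sec:ideals} computes the invariant. The theorems above are proved in Section \ref{sec:final}, and Section \ref{sec:questions} lists what we leave open.

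\section{Tensor products and $E$-nuclearity}\label{sec:tensor}

Our references for C*-algebras are \cite{blackadar,bo}. The symbol $\otimes$ denotes the minimal tensor product, and ideals are closed and two-sided. Compact spaces need not be Hausdorff, and \textit{locally compact} means that each point has a base of compact neighborhoods. We use the following standard facts about separable C*-algebras (for (T2) see \cite[Section 9.4]{bo}).
\begin{itemize}
\item[(T1)] The maximal tensor product preserves exact sequences and inductive limits. The minimal one preserves inclusions, split exact sequences and inductive limits with injective connecting maps. Both are functorial for completely positive maps. If $R$ is nuclear, then $(S\otimes R)\omax D=(S\omax D)\otimes R$.
\item[(T2)] If $R$ is simple and exact, then $J\mapsto R\otimes J$ is a bijection from the ideals of $S$ onto those of $R\otimes S$. Hence $\Prim(R\otimes S)\cong\Prim(S)$.
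\item[(T3)] $\Prim(S)$ is second countable and locally compact. For a compact metric space $K$ we have $\Prim(C(K)\otimes S)=K\times\Prim(S)$.
\end{itemize}
Put
$$\Ker_D(S)=\ker(S\omax D\to S\otimes D),\qquad W_D(S)=\Prim(\Ker_D(S)).$$
If $R$ is nuclear, then $\Ker_D(S\otimes R)=\Ker_D(S)\otimes R$. By (T2), the space $W_D(S)$ is therefore unchanged when $S$ is tensored with $\ZZ$ or with the compact operators. In particular, it is an invariant of stable isomorphism.

For a unital C*-algebra $R$, write $CR=C_0((0,1],R)$ for its cone and
$$R^c=\{b\in C([0,1],R):b(0)\in\C1\}$$
for the unitization of the cone.

\begin{lemma}\label{permanence}
Let $E$ be a unital C*-algebra.
\begin{itemize}
\item[(i)] If $\id_S$ is a point-norm limit of compositions of completely positive contractions $S\to S'\to S$ with $S'$ $E$-nuclear, then $S$ is $E$-nuclear.
\item[(ii)] Nuclear algebras are $E$-nuclear. The $E$-nuclear algebras are closed under finite direct sums, tensor products with nuclear algebras and the operation $R\mapsto R^c$.
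\item[(iii)] If $E$ is nuclear or exact, then so is every $E$-nuclear algebra.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by composing approximations. There are conditional expectations from $M_k(E)$ onto $M_k$ and from $M_{k+l}(E)$ onto $M_k(E)\oplus M_l(E)$. This gives the first two assertions of (ii). If $R$ is nuclear, then $\id_{S\otimes R}$ approximately factors through the algebras $M_k(S)$. Using evaluations at $0,1/l,\ldots,1$ and a piecewise linear partition of unity, we see that $\id_{R^c}$ approximately factors through the algebras $\C\oplus R^l$. So the rest of (ii) follows from (i).

The nuclear case of (iii) is clear. If $E$ is exact, then by Arveson's theorem every completely positive contraction $M_k(E)\to B(H)$ is nuclear. Hence a faithful representation of an $E$-nuclear algebra is a nuclear map, and the algebra is exact.
\end{proof}

The next lemma is a standard use of quasidiagonality (cf.\ \cite{dadarlat,fu.lin}).

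\begin{lemma}\label{rfd}
Every unital separable C*-algebra $E$ is a quotient of a unital, separable, $E$-nuclear algebra $E'$ which has a separating sequence of unital representations $\sigma_n:E'\to M_{d_n}$ such that $\sigma_n$ is a direct summand of $\sigma_{n+1}$.
\end{lemma}
\begin{proof}
By Voiculescu's theorem \cite{voiculescu}, $E^c$ is quasidiagonal. So there is a unital completely positive map $\theta:E^c\to\prod_n M_{l_n}$ which is an injective $*$-homomorphism modulo $\bigoplus_n M_{l_n}$. Let $E'=\theta(E^c)+\bigoplus_n M_{l_n}$. This is a C*-algebra with a quotient map $q:E'\to E^c$ such that $q\theta=\id$, and $E$ is a quotient of $E^c$.

Let $p_n$ be the unit of $M_{l_1}\oplus\dots\oplus M_{l_n}$ and put $\sigma_n(x)=p_nx$. The maps $x\mapsto p_nx+(1-p_n)\theta(q(x))$ converge pointwise to $\id_{E'}$. They factor through $M_{l_1}\oplus\dots\oplus M_{l_n}\oplus E^c$ by unital completely positive maps, so $E'$ is $E$-nuclear by Lemma \ref{permanence}.
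\end{proof}

\section{Homeomorphism of absolute retracts and cancellation}\label{sec:cancel}

An absolute retract contained in $Q$ is a retract of $Q$, and hence a continuum. We will reduce from the relation in the following theorem of Krupski and Vejnar \cite{kv}, which rests on \cite{zielinski} and thereby on \cite{sabok}.

\begin{theorem}\label{ar}
Every orbit equivalence relation has a Borel reduction to the homeomorphism of compact subsets of $Q$ whose values are absolute retracts.
\end{theorem}

One cannot recover $X$ from a product $X\times P$ in general. In this section we attach markers to $X$, chosen according to $P$, which make this possible.

For a set $\Delta$ of primes, the \textit{solenoid} $\Sigma_\Delta$ is the Pontryagin dual of the discrete group $\mathbb Z[1/p:p\in\Delta]$. It is a metrizable continuum. A \textit{neighborhood retract} of a space $W$ is a retract of an open subset of $W$. We say that a space \textit{occurs} in $W$ if it is homeomorphic to a neighborhood retract of $W$. A neighborhood retract of $W$ is also a neighborhood retract of each subspace that contains it. A space that occurs in an open subset of $W$, or in a retract of $W$, occurs in $W$.

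\begin{lemma}\label{solenoids}
If $P$ is second countable and locally compact, then $\Sigma_\Delta$ occurs in $P$ for only countably many $\Delta$.
\end{lemma}
\begin{proof}
Fix a countable base. For each pair of basic sets with a compact set between them, choose one such compact set. Let $\mathcal V$ be the countable family of finite unions of the chosen sets. Between any compact set and any open set containing it there is a member of $\mathcal V$. So a solenoid that occurs in $P$ is homeomorphic to a retract of some $V\in\mathcal V$.

For $V\in\mathcal V$ the space $C(V,\mathbb T)$ is separable in the uniform metric. Indeed, each function is determined up to $\varepsilon$ by a finite cover of $V$ by basic sets together with a rational approximate value on each of them. Therefore the group $H(V)=C(V,\mathbb T)/\exp(iC(V,\mathbb R))$ is countable.

Since $\Sigma_\Delta$ is an inverse limit of circles, $H(\Sigma_\Delta)\cong\mathbb Z[1/p:p\in\Delta]$. A retraction $V\to\Sigma_\Delta$ embeds this group into $H(V)$ as a direct summand. Then $\Delta$ is the set of primes that divide the image of $1$ in $H(V)$, which leaves countably many possibilities.
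\end{proof}

Suppose that we are given solenoids $\Sigma,\Sigma'$ and a point $o\in\Sigma$. Put $\Pi=(\Sigma')^{\N}$. For a continuum $X\subseteq Q$ with a dense sequence $(x_i)_{i\geq1}$, let $a_i=(x_i,o,1/i)$ and define
$$K_0(X)=(X\times\Sigma\times\{0\})\cup\{a_i:i\geq1\},\qquad K(X)=K_0(X)\sqcup\Pi.$$
These are compact subsets of $\Omega=(Q\times\Sigma\times[0,1])\sqcup\Pi$. We identify $X\times\Sigma$ with $X\times\Sigma\times\{0\}$, and $X$ with $X\times\{o\}\times\{0\}$. Every tail of a dense sequence in a continuum is dense, so the isolated points $a_i$ accumulate exactly on $X$. This use of isolated points is taken from Zielinski \cite{zielinski}.

\begin{lemma}\label{markers}
If $X$ and $Y$ are homeomorphic continua, then $K(X)$ and $K(Y)$ are homeomorphic, whichever dense sequences are used.
\end{lemma}
\begin{proof}
Suppose that two compact metric spaces have nonempty closed subsets whose complements are dense and consist of isolated points. Then any homeomorphism of these subsets extends to the whole spaces \cite[Proposition 1]{zielinski}. So a homeomorphism $h:X\to Y$ extends over the points $a_i$. Combine this extension with $h\times\id_\Sigma$ and $\id_\Pi$.
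\end{proof}

\begin{definition}\label{ppspace}
Let $P$ and $P_0$ be topological spaces and let $K$ be a compact metric space. A \textit{$(P,P_0)$-space over $K$} is a space $W$ such that
\begin{itemize}
\item $K\times P$ is an open subspace of $W$ whose complement is homeomorphic to $P_0$,
\item for each nonempty clopen $U\subseteq K$, the closure of $U\times P$ contains the boundary of $K\times P$.
\end{itemize}
\end{definition}

If $P_0$ is empty, this simply means that $W=K\times P$. That is the only case needed when $A$ is nuclear.

\begin{proposition}\label{cancel}
Let $P\neq\emptyset$ and $P_0$ be second countable and locally compact. There are solenoids $\Sigma,\Sigma'$ with the following property. If $X,Y\subseteq Q$ are absolute retracts and $W_X$, $W_Y$ are homeomorphic $(P,P_0)$-spaces over $K(X)$ and $K(Y)$, respectively, then $X$ and $Y$ are homeomorphic.
\end{proposition}
\begin{proof}
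By Lemma \ref{solenoids}, choose $\Sigma$ that occurs neither in $P$ nor in $P_0$. Then choose $\Sigma'$ that occurs neither in $Q\times\Sigma\times P$ nor in $P_0$. Let $h:W_X\to W_Y$ be a homeomorphism.

Write $V_X=W_X\setminus\overline{K(X)\times P}$. This set is homeomorphic to an open subset of $P_0$. By Definition \ref{ppspace},
$$W_X':=W_X\setminus\overline{\Pi\times P}=(K_0(X)\times P)\cup V_X,$$
and the two sets on the right are open and disjoint. Each connected subset of $W_X'$ therefore lies in one of the sets
\begin{equation}\label{pieces}
V_X,\qquad X\times\Sigma\times P,\qquad \{a_i\}\times P\quad(i\geq1).
\end{equation}

\begin{claim}
$h(W_X')=W_Y'$.
\end{claim}
\begin{proof}
Since $X$ is a retract of $Q$, all sets in (\ref{pieces}) other than $V_X$ are homeomorphic to retracts of $Q\times\Sigma\times P$. So $\Sigma'$ occurs in none of the sets (\ref{pieces}), and hence it does not occur in $W_X'$.

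Every nonempty open subset of $\Pi$ contains a retract of $\Pi$ homeomorphic to $\Sigma'$, obtained by fixing all coordinates but one. Consequently, no neighborhood retract of $W_X$ homeomorphic to $\Pi$ meets the open set $W_X'$. On the other hand, each $\Pi\times\{p\}$ is such a neighborhood retract. Thus $W_X'$ is the complement of the closure of the union of all neighborhood retracts homeomorphic to $\Pi$. The same holds for $Y$, and $h$ preserves this description.
\end{proof}

Let $O_X=V_X\cup\bigcup_i(\{a_i\}\times P)$.

\begin{claim}
$h(O_X)=O_Y$ and $h(X\times P)=Y\times P$.
\end{claim}
\begin{proof}
For $x\in X$ and $p\in P$, the set $\{x\}\times\Sigma\times\{p\}$ is a retract of $K_0(X)\times P$, via the $\Sigma$-coordinate. The solenoid $\Sigma$ occurs neither in $V_X$ nor in any $\{a_i\}\times P$. Hence the union of the neighborhood retracts of $W_X'$ homeomorphic to $\Sigma$ is $X\times\Sigma\times P$. Its complement in $W_X'$ is $O_X$, and the boundary of $O_X$ in $W_X'$ is $X\times P$.
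\end{proof}

Fix a connected component $P_1$ of $P$. Since $X$ and $Y$ are connected, there is a component $P_2$ of $P$ with $h(X\times P_1)=Y\times P_2$. Write $\pr$ for the projection of $K_0(Y)\times P$ onto $K_0(Y)$.

Let $x\in X$ and $p,p'\in P_1$, and choose a subsequence $a_{i_l}\to x$. For large $l$, the point $h(a_{i_l},p)$ lies in the open set $K_0(Y)\times P$. The connected set $h(\{a_{i_l}\}\times P_1)\subseteq O_Y$ then lies over a single isolated point of $K_0(Y)$. Thus $\pr\, h(a_{i_l},p)=\pr\, h(a_{i_l},p')$. Since $K_0(Y)$ is Hausdorff, we can pass to the limit and get $\pr\, h(x,p)=\pr\, h(x,p')$.

So $\varphi(x)=\pr\, h(x,p)$ defines a continuous map $X\to Y$ which does not depend on $p\in P_1$. In the same way $h^{-1}$ and $P_2$ give a continuous map $\psi:Y\to X$. As $h(x,p)\in\{\varphi(x)\}\times P_2$, we have $\psi\varphi=\id_X$. By symmetry, $\varphi\psi=\id_Y$.
\end{proof}

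\section{Inductive limits of cones and approximate intertwinings}\label{sec:limits}

Let $R$ be a unital separable C*-algebra and let $\pi=(\pi_n)_{n\geq1}$ be a sequence of $*$-homomorphisms $\pi_n:CR\to M_{k_n}$, with $k_n\geq1$. We will define a C*-algebra $G(\pi)$.

For $r\in[0,1]$ and $b\in R^c$ put $\beta_r(b)(t)=b(rt)$. The endomorphisms $\beta_r$ show that the inclusion $\C\subseteq R^c$ is a homotopy equivalence. Note that $\beta_0$ vanishes on $CR$. For $s\in[0,1]$ let
$$f(s)=\max(2s-1,0),\qquad g(s)=\min(2s,1),$$
so that $g(s)=1$ whenever $f(s)\neq0$.

Regard $M_k$ as a corner of $M_{k+1}$, and let $e$ be the complementary projection of rank one. The algebra $T_k=(M_{k+1})^c$ embeds unitally into the prime dimension drop algebra with parameters $k+1$ and $k+2$, and the latter embeds unitally into $\ZZ$ \cite{jiang.su,rordam}. We fix, once and for all, a unital inclusion $T_k\subseteq\ZZ$ for each $k$.

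Define $*$-homomorphisms $\gamma_n:CR\to CR\otimes T_{k_n}$ and $\rho_n:CR\to T_{k_n}$ by
$$\gamma_n(c)(s)=\beta_{f(s)}(c)\otimes e,\qquad \rho_n(c)(s)=\pi_n(\beta_{f(s)}(c)).$$
The ranges of $\gamma_n$ and $1\otimes\rho_n$ are orthogonal. So their sum extends to a unital $*$-homomorphism $R^c\to R^c\otimes\ZZ$.

Write $Z_n=\ZZ^{\otimes n}$ and $G_n=R^c\otimes Z_n$. Let $\Phi_n:G_{n-1}\to G_n$ be the tensor product of the above homomorphism with $\id_{Z_{n-1}}$, the new copy of $\ZZ$ being placed last.

\begin{definition}
$G(\pi)=\varinjlim(G_n,\Phi_n)$.
\end{definition}

Write $\Phi_{n,m}:G_n\to G_m$ for the compositions and $\Phi_{n,\infty}:G_n\to G(\pi)$ for the canonical maps. They respect the subalgebras $Z_n$, so $G(\pi)$ contains $Z_\infty=\ZZ^{\otimes\infty}\cong\ZZ$.

Induction on $m$ shows that on $CR\otimes Z_n$ we have
\begin{equation}\label{split}
\Phi_{n,m}=\Gamma_{n,m}+\sum_{j=n+1}^m\Lambda_{n,j}.
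\end{equation}
The summands take values in $R^c\otimes Z_n\otimes T_{k_{n+1}}\otimes\dots\otimes T_{k_m}$. As functions of $(s_{n+1},\ldots,s_m)$, with $r_j=f(s_{n+1})\cdots f(s_j)$, they are given by
\begin{align*}
\Gamma_{n,m}(c\otimes z)&=\beta_{r_m}(c)\otimes z\otimes e^{\otimes(m-n)},\\
\Lambda_{n,j}(c\otimes z)&=1\otimes z\otimes e^{\otimes(j-n-1)}\otimes\pi_j(\beta_{r_j}(c))\otimes1^{\otimes(m-j)}.
\end{align*}
These are $*$-homomorphisms with pairwise orthogonal ranges, and $\Lambda_{n,j}$ takes values in $Z_j$.

\begin{proposition}\label{invariants}
Let $G=G(\pi)$.
\begin{itemize}
\item[(i)] The maps $\Phi_n$ are injective. If $R$ is $E$-nuclear, then so is $G$.
\item[(ii)] $G$ has a unique tracial state.
\item[(iii)] For each unital separable $S$, the inclusion $S\otimes Z_\infty\subseteq S\otimes G$ is a $KK$-equivalence and induces an isomorphism of Elliott invariants.
\end{itemize}
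\end{proposition}
\begin{proof}
(i) Extend the state $a\mapsto\mathrm{Tr}(a(1)e)$ of $T_{k_n}$ to a state of $\ZZ$. Applying it to the last tensor factor gives a unital completely positive left inverse of $\Phi_n$. So $\Phi_n$ is injective, and each $\Phi_{n,\infty}$ has a unital completely positive left inverse $\Psi_n:G\to G_n$. The maps $\Phi_{n,\infty}\Psi_n$ converge pointwise to $\id_G$, and Lemma \ref{permanence} applies.

(ii) Each $G_n$ has the quotient $Z_n$, and hence a tracial state. By compactness, $G$ has a tracial state $\tau$. Its restriction to $Z_\infty$ is the unique trace $\tau_0$ of that algebra.

Let $g_j\in T_{k_j}$ be the function $s\mapsto g(s)e$, placed in the $j$-th copy of $\ZZ$. The elements obtained by replacing $e$ with the diagonal matrix units all have the same trace, so $\tau_0(g_j)\leq1/(k_j+1)\leq1/2$. For $x\in CR\otimes Z_n$ we have $\Gamma_{n,m}(x)=\Gamma_{n,m}(x)g_{n+1}\cdots g_m$. Hence
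$$|\tau(\Phi_{m,\infty}\Gamma_{n,m}(x))|\leq\|x\|\,\tau_0(g_{n+1}\cdots g_m)\leq2^{n-m}\|x\|.$$
By (\ref{split}), $\tau(\Phi_{n,\infty}(x))=\sum_{j>n}\tau_0(\Lambda_{n,j}(x))$. Since $G_n=CR\otimes Z_n+Z_n$, this determines $\tau$.

(iii) Each inclusion $S\otimes Z_n\subseteq S\otimes G_n$ is a homotopy equivalence. The Murray--von Neumann semigroup and $K_1$ are homotopy invariant and continuous. So the inclusion of the limits induces isomorphisms of the ordered $K_0$-groups, with their units, and of the $K_1$-groups.

If $\tau'$ is a tracial state on $S\otimes G$ and $a\in S$ is positive, then $x\mapsto\tau'(a\otimes x)$ is a multiple of $\tau$. Thus the tracial states of $S\otimes G$ are exactly the products of those of $S$ with $\tau$. The same holds for $Z_\infty$ and $\tau_0$, so restriction is an affine homeomorphism of the trace spaces. The pairing is preserved because all these maps are induced by one $*$-homomorphism.

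For $KK$ we use the following result \cite[Section 2.4]{meyer.nest}. Suppose that $B=\varinjlim B_n$, with all algebras separable. Suppose also that there are completely positive contractions $B\to B_n$ whose compositions with $B_n\to B$ converge pointwise to $\id_B$. Then there is a natural exact sequence
$$0\to{\varprojlim}^1KK_1(B_n,\,\cdot\,)\to KK(B,\,\cdot\,)\to\varprojlim KK(B_n,\,\cdot\,)\to0.$$
It applies to $(S\otimes G_n)$ by the proof of (i), and to $(S\otimes Z_n)$ by slicing with states. By the five lemma, $KK(S\otimes G,\,\cdot\,)\to KK(S\otimes Z_\infty,\,\cdot\,)$ is an isomorphism. So the inclusion is a $KK$-equivalence.
\end{proof}

In the next proposition the errors need not be summable. This is possible because they occur in orthogonal summands.

\begin{proposition}\label{intertwining}
Let $\pi_n,\pi_n':CR\to M_{k_n}$ be $*$-homomorphisms. Suppose that there are unitaries $u_n\in M_{k_n}$ such that $\|u_n\pi_n(c)u_n^*-\pi_n'(c)\|\to0$ for every $c\in CR$. Then $G(\pi)\cong G(\pi')$.
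\end{proposition}
\begin{proof}
Write $u_n=\exp(iH_n)$ with $H_n\in M_{k_n}$ self-adjoint. Define a unitary $v_n\in T_{k_n}$ by $v_n(s)=\exp(ig(s)H_n)$, the exponential being taken in $M_{k_n+1}$. Then $v_n(s)=e+u_n$ whenever $f(s)\neq0$. Hence the automorphisms $\id\otimes\Ad(v_1\otimes\dots\otimes v_n)$ of $G_n$ form an isomorphism from the system of $\pi$ to that of $(\Ad(u_n)\circ\pi_n)$. We may therefore assume that $u_n=1$ for all $n$.

For $c\in CR$ let
$$\varepsilon_m(c)=\sup\{\|\pi_j(\beta_r(c))-\pi_j'(\beta_r(c))\|:j>m,\ r\in[0,1]\}.$$
The set $\{\beta_r(c):r\in[0,1]\}$ is compact, so $\varepsilon_m(c)\to0$.

Use primes for the maps associated with $\pi'$. Let $n<m<l$ and $x=c\otimes z\in CR\otimes Z_n$. The composition $\Phi'_{m,l}\Phi_{n,m}$ is given by (\ref{split}), with $\pi_j$ for $j\leq m$ and $\pi_j'$ for $j>m$. So its difference from $\Phi_{n,l}$ is block diagonal, and
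\begin{equation}\label{estimate}
\|\Phi'_{m,l}\Phi_{n,m}(x)-\Phi_{n,l}(x)\|\leq\varepsilon_m(c)\|z\|.
\end{equation}
For $x\in Z_n$ the left side is zero.

Elements of these two kinds span a dense subspace of $G_n$. It follows that $\Phi'_{m,\infty}\Phi_{n,m}(x)$ converges as $m\to\infty$, for every $x\in G_n$. The limits define a $*$-homomorphism $\alpha:G(\pi)\to G(\pi')$. Define $\alpha':G(\pi')\to G(\pi)$ symmetrically. By (\ref{estimate}),
$$\alpha'\alpha(\Phi_{n,\infty}(x))=\lim_m\lim_l\Phi_{l,\infty}\Phi'_{m,l}\Phi_{n,m}(x)=\Phi_{n,\infty}(x).$$
Thus $\alpha'\alpha=\id$, and likewise $\alpha\alpha'=\id$.
\end{proof}

\section{The algebra of a compact space}\label{sec:compact}

Fix a unital separable C*-algebra $E$, and take $E'$ and $\sigma_n:E'\to M_{d_n}$ from Lemma \ref{rfd}. Let $K$ be a nonempty compact metric space with a dense sequence $(z_i)_{i\geq1}$. Put $R=C(K)\otimes E'$. Elements of $CR$ are continuous functions $[0,1]\times K\to E'$ that vanish on $\{0\}\times K$. Define
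\begin{equation}\label{reps}
\pi_n(c)=\bigoplus_{j=0}^n\ \bigoplus_{i=1}^n\ \sigma_n\big(c(j/n,z_i)\big)^{\oplus n^{n-j}}.
\end{equation}
The summands with $j=0$ are zero, but they count towards the dimension
$$k_n=d_n\sum_{j=0}^nn^{n-j+1}.$$
Note that $k_n$ does not depend on $K$.

\begin{definition}
$G(K)=G(\pi)$, where $\pi$ is given by (\ref{reps}).
\end{definition}

\begin{lemma}\label{faithful}
For each $n$, the representation $\bigoplus_{j>n}\pi_j$ of $CR$ is faithful.
\end{lemma}
\begin{proof}
If $c\neq0$, then for some $m$ the function $\sigma_m\circ c$ is nonzero throughout a nonempty open subset of $[0,1]\times K$. For all large $j$, this set contains one of the points used in $\pi_j$, and $\sigma_m$ is a summand of $\sigma_j$.
\end{proof}

\begin{proposition}\label{canonical}
Up to isomorphism, $G(K)$ depends only on the homeomorphism type of $K$.
\end{proposition}
\begin{proof}
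A homeomorphism carries dense sequences to dense sequences. So it is enough to compare two dense sequences $(z_i)$ and $(z_i')$ in the same space $K$. Let $\pi$ and $\pi'$ be the corresponding sequences of representations. Choose $\delta_n\to0$ such that $\{z_1,\ldots,z_n\}$ and $\{z_1',\ldots,z_n'\}$ are both $\delta_n$-dense in $K$.

Fix $n$. Consider the list of the points $(j/n,z_i)$ in (\ref{reps}), counted with multiplicity, and the analogous list for $\pi_n'$. We call $j$ the \textit{level} of an entry.

\begin{claim}
There is a bijection between the two lists such that any two matched entries either both have level $0$, or have adjacent levels and $K$-coordinates at distance at most $\delta_n$.
\end{claim}
\begin{proof}
We treat the levels $j=n,n-1,\ldots,1$ in turn. Before level $j$ is treated, all higher levels are matched and all lower levels are untouched. Moreover, the two lists have equally many unmatched entries of level $j$. This number is at most $n^{n-j+1}$, the size of level $j$.

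Match each unmatched entry of level $j$, in either list, with an entry of level $j-1$ in the other list whose $K$-coordinate is within $\delta_n$. Each point appears at level $j-1$ at least $n^{n-j+1}$ times, so this can be done injectively. The same number of entries of level $j-1$ is used in both lists, and the induction continues.

At the end, the lists have equally many unmatched entries, all of level $0$. Match them arbitrarily.
\end{proof}

Let $u_n$ be the unitary that permutes the summands according to this bijection. Since $c\in CR$ vanishes at level $0$, we get
$$\|u_n\pi_n(c)u_n^*-\pi_n'(c)\|\leq\sup\{\|c(t,z)-c(t',z')\|:|t-t'|\leq\tfrac1n,\ d(z,z')\leq\delta_n\}.$$
This tends to $0$ by uniform continuity, and Proposition \ref{intertwining} applies.
\end{proof}

\section{Ideals of maximal tensor products}\label{sec:ideals}

Keep the notation of Section \ref{sec:compact} and write $G=G(K)$. Let $A$ and $D$ be unital separable C*-algebras. For a C*-algebra $S$ put
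$$F(S)=(A\otimes S)\omax D,\qquad D'=F(\C)=A\omax D.$$
The commuting homomorphisms of $A\otimes S$ and $D$ into the multipliers of $S\otimes D'$ give a surjection
$$\kappa_S:F(S)\to S\otimes D',$$
which is natural in $S$. Let $N(S)$ be its kernel.

If $S'$ is nuclear, then $F(S\otimes S')=F(S)\otimes S'$ and $N(S\otimes S')=N(S)\otimes S'$. In particular $N(S')=0$. By (T1) we have $F(G)=\varinjlim F(G_n)$. The maps $Z_j\otimes D'=F(Z_j)\to F(G)$ are injective, because their compositions with $\kappa_G$ are. So we regard $D'$ and $Z_j\otimes D'$ as subalgebras of $F(G)$.

\begin{lemma}\label{ideals}
Let $J$ be an ideal of $F(G)$ and let $J_0=J\cap D'$. Then the image of $J$ in $G\otimes(D'/J_0)$ is zero.
\end{lemma}
\begin{proof}
Let $J_n$ be the preimage of $J$ in $F(G_n)$, for $n\geq1$. The images of the $J_n$ have dense union in $J$. So it suffices to show that for $x\in J_n$ the image $y$ of $x$ in $G_n\otimes(D'/J_0)$ is zero.

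Let $h\in CR$ be the function $t\mapsto t1$. It defines a positive central element of $F(G_n)$. Since $y$ is a continuous function of $t\in[0,1]$, the equality $hy^*y=0$ implies $y=0$. Replacing $x$ with $hx^*x$, we may assume that $x$ is a positive element of the ideal $F(CR\otimes Z_n)$.

For $j>n$, formula (\ref{split}) gives $0\leq F(\Lambda_{n,j})(x)\leq F(\Phi_{n,j})(x)$. Hence
$$F(\Lambda_{n,j})(x)\in J\cap(Z_j\otimes D')=Z_j\otimes J_0,$$
where the equality comes from (T2). Therefore $(\Lambda_{n,j}\otimes\id)(y)=0$. Evaluating at $s_{n+1}=\dots=s_j=1$, we get $(\pi_j\otimes\id)(y)=0$ for all $j>n$. A tensor product of faithful representations is faithful on the minimal tensor product, so $y=0$ by Lemma \ref{faithful}.
\end{proof}

\begin{corollary}\label{simple}
$G(K)$ is simple.
\end{corollary}
\begin{proof}
Take $A=D=\C$. A proper ideal $J$ of $G$ has $J_0=0$, and so $J=0$.
\end{proof}

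\begin{lemma}\label{kernel}
There is a nonzero separable nuclear C*-algebra $L$, which does not depend on $K$, such that
$$N(G)\cong C(K)\otimes L\otimes N(E').$$
Under this isomorphism, multiplication by elements of $D'$ acts on the last factor only, through the map $D'=F(\C)\to F(E')$.
\end{lemma}
\begin{proof}
The maps $G_n\otimes D'\to G\otimes D'$ are injective, so the preimage of $N(G)$ in $F(G_n)$ is $N(G_n)$. Thus $N(G)=\varinjlim N(G_n)$.

Let $L_n=C_0(0,1]\otimes Z_n$. The extension $0\to CR\otimes Z_n\to G_n\to Z_n\to0$ splits and $N(Z_n)=0$. Hence
$$N(G_n)=N(CR\otimes Z_n)=C(K)\otimes L_n\otimes N(E'),$$
and here $D'$ acts on the last factor.

The map $F(\Lambda_{n,n+1})$ sends this ideal into $N(Z_{n+1})=0$. So the connecting map is the restriction of $F(\Gamma_{n,n+1})$. By its formula, $\Gamma_{n,n+1}$ is the tensor product of $\id_{C(K)\otimes E'}$ with a homomorphism $L_n\to L_{n+1}$ that depends only on $k_{n+1}$. Evaluation at $s_{n+1}=1$ shows that this homomorphism is injective. Put $L=\varinjlim L_n$. The connecting maps commute with multiplication by $D'$, so the last assertion passes to the limit.
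\end{proof}

\begin{proposition}\label{spectrum}
Suppose that $\Ker_D(E')\neq0$, and that $A$ is nuclear or $E$ is exact. Put $P=\Prim(L\otimes N(E'))$ and $P_0=W_D(A)$. Then $P\neq\emptyset$, and for every nonempty compact metric space $K$ the space $W_D(A\otimes G(K))$ is a $(P,P_0)$-space over $K$.
\end{proposition}
\begin{proof}
The natural map $E'\omax D\to F(E')$ is injective, since a state of $A$ gives it a left inverse. Its composition with $\kappa_{E'}$ factors through $E'\otimes D$. So it embeds $\Ker_D(E')$ into $N(E')$, and $P\neq\emptyset$.

Write $W=W_D(A\otimes G)$ and regard it as an open subset of $\Prim(F(G))$. The map $F(G)\to A\otimes G\otimes D$ is $\kappa_G$ followed by the quotient map $G\otimes D'\to G\otimes A\otimes D$. Thus $N(G)$ is an ideal of $\Ker_D(A\otimes G)$, and
\begin{equation}\label{quotient}
\Ker_D(A\otimes G)/N(G)\cong\ker(G\otimes D'\to G\otimes A\otimes D).
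\end{equation}
By Lemma \ref{kernel}, the open subset of $W$ that corresponds to $N(G)$ is $K\times P$.

If $A$ is nuclear, then (\ref{quotient}) is zero and $P_0=\emptyset$, so we are done.

Suppose now that $E$ is exact. Then $G$ is exact by Proposition \ref{invariants}(i) and Lemma \ref{permanence}, so (\ref{quotient}) equals $G\otimes\Ker_D(A)$. By Corollary \ref{simple} and (T2), the complement of $K\times P$ in $W$ is homeomorphic to $P_0$.

It remains to check the second condition of Definition \ref{ppspace}. Recall that for an ideal $I$ with annihilator $I^\perp$, a primitive ideal lies in the closure of $\Prim(I)$ if and only if it contains $I^\perp$. Let $U\subseteq K$ be nonempty and clopen, and let $\mathfrak q\in W\setminus(K\times P)$ lie outside the closure of $U\times P$. We must show that $\mathfrak q$ lies outside the closure of $K\times P$.

Let $J$ be the annihilator of $C(U)\otimes L\otimes N(E')$ in $F(G)$, so that $J\not\subseteq\mathfrak q$. Put $J_0=J\cap D'$. Since $\mathfrak q\supseteq N(G)$, by (T2) there is an ideal $\mathfrak p$ of $D'$ with $\mathfrak q=\kappa_G^{-1}(G\otimes\mathfrak p)$. Note that $\mathfrak q\cap D'=\mathfrak p$. Lemma \ref{ideals} and the exactness of $G$ give $\kappa_G(J)\subseteq G\otimes J_0$. It follows that $J_0\not\subseteq\mathfrak p$, that is, $J_0\not\subseteq\mathfrak q$.

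Now $J_0$ annihilates $C(U)\otimes L\otimes N(E')$, and it acts on the last factor only. So it annihilates $N(E')$, and therefore all of $N(G)$. Thus $N(G)^\perp\not\subseteq\mathfrak q$, as required.
\end{proof}

\section{Coding an absolute retract into a simple C*-algebra}\label{sec:final}

Let $A$ and $E$ be as in Theorem \ref{main}. We make the following choices, none of which depends on $X$.
\begin{itemize}
\item Take $E'$ and $(\sigma_n)$ from Lemma \ref{rfd}. Quotients of nuclear algebras are nuclear, so $E'$ is not nuclear.
\item Take a unital separable $D$ with $\Ker_D(E')\neq0$.
\item Take $P$ and $P_0$ from Proposition \ref{spectrum}.
\item Take $\Sigma$ and $\Sigma'$ from Proposition \ref{cancel}, which applies by (T3).
\end{itemize}
By the Kuratowski--Ryll-Nardzewski theorem, there are Borel functions $X\mapsto x_i(X)$ which give a dense sequence in each continuum $X\subseteq Q$. Use them to form $K(X)\subseteq\Omega$. Together with fixed dense sequences in $\Sigma$ and $\Pi$, they give a dense sequence $z(X)\in\Omega^\N$ of $K(X)$ that is a Borel function of $X$. Use this sequence in (\ref{reps}) and put
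$$\ZZ_X=\ZZ\otimes G(K(X)).$$

As in \cite{ftt}, we code a separable C*-algebra with a generating sequence by the norms of all $*$-polynomials in the generators with coefficients in $\mathbb Q(i)$.

\begin{lemma}\label{borel}
For each unital separable $S$, the map $X\mapsto S\otimes G(K(X))$ is Borel.
\end{lemma}
\begin{proof}
Let $B_n=S\otimes(C(\Omega)\otimes E')^c\otimes Z_n$. Formula (\ref{reps}) makes sense over $\Omega$ for any sequence $z\in\Omega^\N$, dense or not. It gives connecting maps $B_n\to B_m$ that are point-norm continuous in $z$. For $z=z(X)$, restriction of functions to $K(X)$ maps this system onto the one that defines $S\otimes G(K(X))$.

Fix a countable dense subset of each $B_n$ and use the images of these sets, in a fixed order, as generators. A given $*$-polynomial in the generators is the image of an element
$$w(z)\in B_m\subseteq C([0,1]\times\Omega,\ S\otimes E'\otimes Z_m),$$
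where $m$ does not depend on $z$ and $w(z)$ is continuous in $z$. The connecting maps over $K(X)$ are injective, so the norm of the polynomial is
$$\sup\{\|w(z)(t,z_i)\|:t\in[0,1]\cap\mathbb Q,\ i\geq1\},\qquad z=z(X).$$
This is a Borel function of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $G(K(X))$ is simple by Corollary \ref{simple}, and minimal tensor products of simple algebras are simple. So $\ZZ_X$ and $A\otimes\ZZ_X$ are unital, simple, separable and $\ZZ$-stable. By Proposition \ref{invariants}(i) and Lemma \ref{permanence}, $\ZZ_X$ is $E$-nuclear. Proposition \ref{invariants}(iii), applied to $S=\ZZ$ and $S=A\otimes\ZZ$, shows that $\ZZ_X\in\CC(\ZZ)$ and $A\otimes\ZZ_X\in\CC(A\otimes\ZZ)$. With Lemma \ref{borel} this proves (a).

Part (b) follows from Lemma \ref{markers} and Proposition \ref{canonical}.

If $A\otimes\ZZ_X$ and $A\otimes\ZZ_Y$ are stably isomorphic, then $W_D(A\otimes G(K(X)))$ and $W_D(A\otimes G(K(Y)))$ are homeomorphic, as noted in Section \ref{sec:tensor}. So (c) follows from Propositions \ref{spectrum} and \ref{cancel}.
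\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $E$ is nuclear, then $E$-nuclear algebras are nuclear, and Schafhauser's theorem quoted in the introduction applies. If $E$ is not nuclear, compose the reductions from Theorem \ref{ar} with the map $X\mapsto A\otimes\ZZ_X$ from Theorem \ref{main}. Its values are $E$-nuclear because $A$ is nuclear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Let $E=C^*_r(\mathbb F_2)$, which is exact and not nuclear. By Theorems \ref{ar} and \ref{main}, isomorphism is complete on the algebras $A\otimes\ZZ_X\in\CC(A)$. Each $\ZZ_X$ is exact by Lemma \ref{permanence}, so $A\otimes\ZZ_X$ is exact whenever $A$ is.

Suppose that $A$ is nuclear. Every unital separable exact C*-algebra embeds unitally into $\OO_2$ \cite{kp}, so we may assume that $E\subseteq\OO_2$. Carry out the proof of Lemma \ref{rfd} for $\OO_2$, obtaining a map $\theta$ and a nuclear algebra $\OO_2'$. Then define $E'$ using the restriction of $\theta$ to $E^c$. With this choice $E'\subseteq\OO_2'$, and the representations $\sigma_n$ of $E'$ are the restrictions of those of $\OO_2'$.

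Let $\widetilde G(K)$ be the algebra of Section \ref{sec:compact} built from $\OO_2'$. The inclusion $E'\subseteq\OO_2'$ gives inclusions of the finite stages that commute with the connecting maps. So $G(K)\subseteq\widetilde G(K)$ unitally. By Proposition \ref{invariants} and Corollary \ref{simple}, the algebra $A\otimes\ZZ\otimes\widetilde G(K(X))$ is a nuclear member of $\CC(A)$. By Schafhauser's theorem it is isomorphic to $A$, and it contains $A\otimes\ZZ_X$ unitally.
\end{proof}

Corollary \ref{cor} is obtained by taking for $A$ the algebra $\OO_2$, the algebra $\ZZ$ and the CAR algebra in this proof.

\section{Concluding remarks and open questions}\label{sec:questions}

Theorem \ref{dichotomy} applies to every property that passes from $E$ to the $E$-nuclear algebras. For example, if $\Ker_D(E)=0$, then $\Ker_D(B)=0$ for each $E$-nuclear $B$, by the functoriality in (T1). By Kirchberg's tensorial characterizations \cite[Chapter 13]{bo}, this covers the weak expectation property and the local lifting property. Pisier \cite{pisier} constructed a separable nonnuclear C*-algebra with both properties. Taking its unitization for $E$, we see that for nuclear $A$ isomorphism is complete on the members of $\CC(A)$ that have both properties.

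The inclusion $\ZZ\subseteq\ZZ_X$ is an inductive limit of homotopy equivalences, but our proof does not show that it is a homotopy equivalence.

\begin{question}
Is isomorphism complete on the unital, simple, separable, $\ZZ$-stable C*-algebras that are homotopy equivalent to $\ZZ$?
\end{question}

Theorem \ref{main} does not assume that $A$ is $\ZZ$-stable, but the algebras it produces have the invariant of $A\otimes\ZZ$.

\begin{question}
Let $A$ be an arbitrary unital, simple, separable, infinite-dimensional C*-algebra. Is isomorphism complete on the unital, simple, separable C*-algebras with the Elliott invariant and the $KK$-class of $A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{blackadar} B. Blackadar, \textit{Operator Algebras}, Encyclopaedia Math. Sci. 122, Springer, 2006.

\bibitem{bo} N. P. Brown and N. Ozawa, \textit{C*-Algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

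\bibitem{chang.gao} C. Chang and S. Gao, \textit{The complexity of the classification problem of continua}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{ciesla} T. Cie\'sla, \textit{Completeness of the homeomorphism relation of locally connected continua}, arXiv:1712.02570.

\bibitem{dadarlat} M. Dadarlat, \textit{Nonnuclear subalgebras of AF algebras}, Amer. J. Math. 122 (2000).

\bibitem{efprtt} G. A. Elliott, I. Farah, V. Paulsen, C. Rosendal, A. S. Toms and A. T\"ornquist, \textit{The isomorphism relation for separable C*-algebras}, Math. Res. Lett. 20 (2013).

\bibitem{ftt} I. Farah, A. S. Toms and A. T\"ornquist, \textit{Turbulence, orbit equivalence, and the classification of nuclear C*-algebras}, J. Reine Angew. Math. 688 (2014).

\bibitem{fu.lin} X. Fu and H. Lin, \textit{Non-amenable simple C*-algebras with tracial approximation}, arXiv:2101.07900.

\bibitem{goodearl} K. R. Goodearl, \textit{Notes on a class of simple C*-algebras with real rank zero}, Publ. Mat. 36 (1992).

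\bibitem{jiang.su} X. Jiang and H. Su, \textit{On a simple unital projectionless C*-algebra}, Amer. J. Math. 121 (1999).

\bibitem{kp} E. Kirchberg and N. C. Phillips, \textit{Embedding of exact C*-algebras in the Cuntz algebra $\OO_2$}, J. Reine Angew. Math. 525 (2000).

\bibitem{kv} P. Krupski and B. Vejnar, \textit{The complexity of homeomorphism relations on some classes of compacta}, J. Symb. Log. 85 (2020), arXiv:1808.08760.

\bibitem{meyer.nest} R. Meyer and R. Nest, \textit{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).

\bibitem{pv} N. C. Phillips and M. G. Viola, \textit{The $K$-theory of a simple separable exact C*-algebra not isomorphic to its opposite algebra}, arXiv:1309.4142.

\bibitem{pisier} G. Pisier, \textit{A non-nuclear C*-algebra with the weak expectation property and the local lifting property}, Invent. Math. 222 (2020).

\bibitem{rordam} M. R\o rdam, \textit{The stable and the real rank of $\ZZ$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).

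\bibitem{sabok} M. Sabok, \textit{Completeness of the isomorphism problem for separable C*-algebras}, Invent. Math. 204 (2016).

\bibitem{schafhauser} C. Schafhauser, \textit{$KK$-rigidity of simple nuclear C*-algebras}, arXiv:2408.02745.

\bibitem{voiculescu} D. Voiculescu, \textit{A note on quasi-diagonal C*-algebras and homotopy}, Duke Math. J. 62 (1991).

\bibitem{zielinski} J. Zielinski, \textit{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016).

\bibitem{opp1} \textit{A simple purely-infinite C*-algebra not anti-isomorphic to itself}, preprint (2026), arXiv:2612.33621.

\bibitem{opp2} \textit{A simple separable nuclear C*-algebra not isomorphic to its opposite}, preprint (2026), arXiv:2612.37334.

\end{thebibliography}

\end{document}
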